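\documentclass[a4paper, 12pt]{amsart}
\usepackage{hyperref, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\emptyset}{\varnothing}

\title[KMS states and asymptotic periods]{KMS states on the generalised Bunce--Deddens algebras of arbitrary row-finite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

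\begin{abstract}
We classify the KMS states for the gauge action on the generalised Bunce--Deddens algebra
$C^*(E,\omega)$ and its Toeplitz extension, for every row-finite graph $E$ with no sources,
every supernatural number $\omega$ and every real inverse temperature. Each extremal KMS state
of $C^*(E)$ has an asymptotic period $\Pp$, which is a supernatural number, and its extremal
KMS extensions to $C^*(E,\omega)$ are indexed by the profinite group $\ZZ_{\gcd(\Pp,\omega)}$.
For finite graphs, and for recurrent states, $\Pp$ is the period of a component of $E$. We
compute Connes' $T$-invariant for these extensions. Finally, for graphs with one KMS state at
each large inverse temperature, we determine exactly how $\Pp$ can depend on the temperature.
In particular, $C^*(E,\omega)$ can be simple while uniqueness of its KMS states fails on any
prescribed $F_\sigma$ subset of a half-line.
\end{abstract}

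\maketitle

\section{Introduction}

The KMS states for the gauge action on a graph algebra $C^*(E)$ are governed by nonnegative
eigenvectors of the adjacency matrix $A$. If $E$ is finite and strongly connected there is one
such state, at inverse temperature $\ln\rho(A)$ \cite{EFW}, and the Toeplitz algebra has a
simplex of them at each larger inverse temperature \cite{EL, aHLRS1}. Reducible finite graphs
were analysed in \cite{aHLRS2, CT1}. For infinite graphs, Thomsen \cite{Th1, Th2} described the
KMS states and weights in terms of harmonic vectors, and showed that they can vary wildly with
the temperature.

Kribs and Solel \cite{KS} associated to a row-finite graph $E$ and a supernatural number
$\omega$ a generalised Bunce--Deddens algebra $C^*(E,\omega)$ and a Toeplitz extension
$\Tt(E,\omega)$. Robertson, Rout and Sims \cite[Theorem~6.1]{RRS} found their KMS states when
$E$ is finite and strongly connected, with period $\Pp_E$ say. They showed that
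$C^*(E,\omega)$ has exactly $\gcd(\Pp_E,\omega)$ extremal KMS states, and that for infinite
$\omega$ it is simple precisely when this number is $1$. Rout \cite{Rout} went on to study the
$K$-theory of these algebras, but we know of no determination of their KMS states for a larger
class of graphs.

Here we remove both hypotheses on $E$. The period of the graph turns out to be the wrong
invariant in general. What matters is the period seen along a typical infinite path, for the
measure attached to a minimal harmonic vector $h$. We introduce this asymptotic period $\Pp(h)$
in Section~\ref{sec:period}, characterise it by colourings of the vertices, and show that it is
an ordinary period when $h$ is recurrent. The notion comes from the theory of Markov chains:
building on work of Blackwell \cite{Bl} and Abrahamse \cite{Ab}, van Doorn \cite{vD} studied an
asymptotic period with values in $\{1,2,\dots,\infty\}$, and proved that it is trivial for
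recurrent aperiodic chains. We need a version whose values are supernatural numbers.

Section~\ref{sec:KMS} contains the classification (Theorem~\ref{thm:main}). The extremal KMS
states of $\Tt(E,\omega)$ fall into two families. The first is indexed by points of
$\varprojlim E^{<n_k}$. The second factors through $C^*(E,\omega)$, and is indexed by pairs
consisting of a minimal harmonic vector $h$ and an element of $\ZZ_{\gcd(\Pp(h),\omega)}$. For
finite graphs the list is completely explicit (Corollary~\ref{cor:finite}). In general we take
the minimal harmonic vectors as given; finding them is the Martin boundary problem for $A$,
which is already the case $\omega = 1$. The splitting into two families follows
\cite{EL, LN}, and the use of conformal measures follows \cite{Nesh, Th1}. That a compact
abelian group should act transitively on the extremal extensions of a KMS state is a principle
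established in related settings by Christensen \cite{Ch} and by Christensen and Thomsen
\cite{CT2}; our contribution is to identify the group from the graph. We also compute the
$T$-invariants of the associated factors (Theorem~\ref{thm:type}). For infinite $\omega$ the
critical states of \cite{RRS} have type $\mathrm{III}_0$ unless $E$ is a cycle, in contrast with
the type $\mathrm{III}_\lambda$ states of finite graph algebras (see \cite{BT}).

In Section~\ref{sec:phase} we show that the asymptotic period cannot be replaced by any
invariant of the graph that is independent of the temperature. Suppose that $C^*(E)$ has a
unique KMS$_\beta$ state, with vector $h_\beta$, for each $\beta \ge \beta_0$. Then each set
$\{\beta : d \mid \Pp(h_\beta)\}$ is an $F_\sigma$, and we prove that this is the only
restriction on the function $\beta \mapsto \Pp(h_\beta)$, even for strongly connected graphs of
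period $1$ (Theorem~\ref{thm:realise}). So the equivalence between simplicity and uniqueness of
KMS states fails for infinite graphs. For example, $C^*(E,2^\infty)$ can be simple, with one
KMS$_\beta$ state for irrational $\beta \ge \beta_0$ and a Cantor set of extremal ones for
rational $\beta \ge \beta_0$.

\section{Background}\label{sec:background}

\subsection{Directed graphs}
Throughout, $E$ is a countable row-finite graph with no sources, with the conventions of
\cite{Rae}. Thus paths $\mu = \mu_1\dots\mu_n$ satisfy $s(\mu_i) = r(\mu_{i+1})$, and each
$vE^1 = r^{-1}(v)$ is finite and nonempty. We put $A(v,w) = |vE^1w|$. A \emph{component} of $E$
is a maximal nonempty set $C \subseteq E^0$ such that $vE^*w$ contains a path of positive length
for all $v,w \in C$. Its period $\Pp_C$ is the greatest common divisor of the lengths of the
closed paths at any one of its vertices. There is a \emph{cyclic colouring}
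$c : C \to \ZZ/\Pp_C\ZZ$, satisfying $c(s(e)) = c(r(e)) + 1$ for every edge with both ends in
$C$.

We write $E^\infty$ for the space of infinite paths $\xi = \xi_1\xi_2\dots$, $\sigma$ for the
shift, and $Z(\mu)$ for the compact open set of infinite paths that begin with $\mu$. The
vertices along $\xi$ are $\xi(0) = r(\xi_1)$ and $\xi(n) = s(\xi_n)$.

\subsection{Supernatural numbers}
A supernatural number is a formal product $D = \prod_p p^{a_p}$ over the primes, with
$0 \le a_p \le \infty$. Let $\Lambda_D \subseteq \TT$ be the group of roots of unity whose order
divides $D$. Every group of roots of unity has this form for a unique $D$. The dual of the
discrete group $\Lambda_D$ is $\ZZ_D = \varprojlim_{d \mid D} \ZZ/d\ZZ$, with pairing
$(z,a) \mapsto z^a$. The group $\ZZ_D$ has $D$ elements if $D$ is finite, and is a Cantor set
otherwise.

We fix positive integers $\omega = (n_k)_{k \ge 1}$ with $n_k \mid n_{k+1}$, and also write
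$\omega$ for their supernatural least common multiple. We allow $\omega$ to be finite.

\subsection{The Kribs--Solel algebras}
Let $E^{<n}$ be the set of paths of length less than $n$. For $\mu \in E^*$, let
$[\mu]_n \in E^{<n}$ be the initial segment of $\mu$ whose length is congruent to $|\mu|$
modulo $n$. Let $\Omega = \varprojlim E^{<n_k}$ be the space of sequences $x = (x_k)$ with
$x_k = [x_{k+1}]_{n_k}$. The sets $Z(\tau,k) = \{x : x_k = \tau\}$ form a basis of compact open
sets. We put $r(x) = r(x_1)$ and $v\Omega = \{x : r(x) = v\}$. For $\lambda \in E^*$ and
$x \in s(\lambda)\Omega$, put $\lambda\cdot x = ([\lambda x_k]_{n_k})_k$. For
$f \in C_0(\Omega)$, let $f_\lambda(x) = f(\lambda\cdot x)$ on $s(\lambda)\Omega$, and
$f_\lambda = 0$ elsewhere. Comparing lengths shows that
\begin{equation}\label{eq:cyl}
(\chi_{Z(\tau,k)})_\lambda = \delta_{\lambda,\tau}\,\chi_{Z(s(\tau),k)}
\quad\text{whenever } |\lambda| = |\tau|.
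\end{equation}

By \cite[Section~3]{RRS}, $\Tt(E,\omega)$ is the universal $C^*$-algebra generated by a
Toeplitz--Cuntz--Krieger $E$-family $(t,q)$ and a homomorphism $\pi$ of $C_0(\Omega)$ such that
\begin{equation}\label{eq:rel}
\pi(\chi_{v\Omega}) = q_v \qquad\text{and}\qquad \pi(f)t_e = t_e\pi(f_e).
\end{equation}
The elements $t_\mu\pi(f)t_\nu^*$ with $s(\mu) = s(\nu)$ span a dense $*$-subalgebra. We write
$\pi_{(\tau,k)} = \pi(\chi_{Z(\tau,k)})$. By~\eqref{eq:rel}, the projections $t_\mu t_\mu^*$
commute with $\pi(C_0(\Omega))$, and hence so do the projections
$\Delta_v = q_v - \sum_{e \in vE^1} t_et_e^*$. The algebra $C^*(E,\omega)$ is the quotient by
the ideal that the $\Delta_v$ generate. When $\omega = 1$ it is $C^*(E)$. In general it is the
direct limit of the graph algebras $C^*(E(n_k))$, where $E(n)$ has vertex set $E^{<n}$ and, for
each $\nu \in E^{<n}$ and $\lambda \in E^*r(\nu)$, one path of length $|\lambda|$ with source
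$\nu$ and range $[\lambda\nu]_n$.

Define $\ell : \Omega \to \ZZ_\omega$ by $\ell(x) = (|x_k| + n_k\ZZ)_k$. Then
$\ell(e\cdot x) = \ell(x) + 1$. So for $z \in \Lambda_\omega$, the unitary multiplier
$U_z = \pi(z^\ell)$ satisfies
\begin{equation}\label{eq:U}
U_z t_e = z\,t_e U_z.
\end{equation}

\subsection{The KMS condition}
The gauge action $\gamma$ fixes each $\pi(f)$ and satisfies $\gamma_z(t_e) = zt_e$. We put
$\alpha_t = \gamma_{e^{it}}$. A state $\phi$ is KMS$_\beta$ if it is $\alpha$-invariant and
$\phi(ab) = \phi(b\alpha_{i\beta}(a))$ for all $a,b$ in the dense $*$-subalgebra above.
Invariance is automatic when $\beta \ne 0$; see \cite[Section~5.3]{BR}. We write $\Mm_1^+(Y)$
for the set of Borel probability measures on a space $Y$.

\subsection{Harmonic vectors}
A \emph{$\beta$-harmonic vector} is a nonzero function $h : E^0 \to [0,\infty)$ with
$Ah = e^\beta h$. It is \emph{minimal} if every $\beta$-harmonic $h' \le h$ is a multiple of
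$h$. There is a unique Borel measure $m_h$ on $E^\infty$ with
$m_h(Z(\mu)) = e^{-\beta|\mu|}h(s(\mu))$. It satisfies
\begin{equation}\label{eq:conf}
m_h(eB) = e^{-\beta}m_h(B) \quad\text{for Borel } B \subseteq Z(s(e)),
\end{equation}
and every nonzero measure that is finite on each $Z(v)$ and satisfies~\eqref{eq:conf} arises in
this way \cite[Section~3]{Th2}. If $h(v) > 0$, then $h(v)^{-1}m_h$ is a probability measure on
$Z(v)$. Under it, $(\xi(n))_n$ is a Markov chain with $n$-step transition probabilities
$e^{-\beta n}A^n(u,w)h(w)/h(u)$. We apply probabilistic results on each such $Z(v)$ separately.

\section{The asymptotic period}\label{sec:period}

We start with a twisted form of the classical correspondence between bounded harmonic functions
and invariant events \cite{Bl}.

\begin{lem}\label{lem:martingale}
Let $h$ be $\beta$-harmonic and let $z \in \TT$. The formula $f_W(v) = \int_{Z(v)} W\,dm_h$
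defines a linear bijection from $\{W \in L^\infty(m_h) : W\circ\sigma = zW\}$ onto the space of
functions $f : E^0 \to \CC$ such that $Af = ze^\beta f$ and $|f|$ is dominated by a multiple of
$h$. Its inverse is given by
\begin{equation}\label{eq:limit}
W(\xi) = \lim_{n\to\infty} z^{-n}\frac{f(\xi(n))}{h(\xi(n))} \quad\text{almost everywhere.}
\end{equation}
The vector $h$ is minimal if and only if every $\sigma$-invariant $W \in L^\infty(m_h)$ is
constant.
\end{lem}
\begin{proof}
If $W\circ\sigma = zW$, then~\eqref{eq:conf} gives
\[
\int_{Z(\mu)} W\,dm_h = z^{-|\mu|}e^{-\beta|\mu|}f_W(s(\mu)).
\]
Summing over $\mu \in vE^1$ shows that $Af_W = ze^\beta f_W$, and clearly
$|f_W| \le \|W\|_\infty h$. The displayed formula also says that the conditional expectation of
$W$ given the first $n$ edges is $z^{-n}f_W(\xi(n))/h(\xi(n))$. So the martingale convergence
theorem gives~\eqref{eq:limit}, and hence injectivity.

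Conversely, given $f$, the functions $W_n(\xi) = z^{-n}f(\xi(n))/h(\xi(n))$ form a bounded
martingale, and $W_n\circ\sigma = zW_{n+1}$. Their limit $W$ satisfies $W\circ\sigma = zW$ and
$f_W = f$. For $z = 1$ the bijection is an order isomorphism that carries $1$ to $h$, which
gives the last statement.
\end{proof}

For minimal $h$, put
\[
\Sigma(h) = \{z \in \TT : Af = ze^\beta f \text{ for some } f \ne 0 \text{ with } |f| \le h\}.
\]
If $W\circ\sigma = zW$, then $|W|$ is invariant and hence constant. So $z \in \Sigma(h)$ if and
only if there is a $\TT$-valued $W$ with $W\circ\sigma = zW$. It follows that $\Sigma(h)$ is a
group. If $z^d = 1$, then $W^d$ is constant, and we can rescale $W$ so that $W^d = 1$.

\begin{dfn}
The \emph{asymptotic period} of a minimal $\beta$-harmonic vector $h$ is the supernatural
number $\Pp(h)$ such that $\Lambda_{\Pp(h)}$ is the torsion subgroup of $\Sigma(h)$.
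\end{dfn}

The next result explains the name. Given $c : E^0 \to \ZZ/d\ZZ$, we say that $\xi \in E^\infty$
\emph{eventually respects $c$} if $c(\xi(n+1)) = c(\xi(n)) + 1$ for all large $n$. The set of
such $\xi$ is $\sigma$-invariant, so it is null or conull for $m_h$ when $h$ is minimal.

\begin{prp}\label{prp:colour}
Let $h$ be a minimal $\beta$-harmonic vector and let $d \ge 1$. Then $d \mid \Pp(h)$ if and only
if there exists $c : E^0 \to \ZZ/d\ZZ$ that is eventually respected by $m_h$-almost every path.
\end{prp}
\begin{proof}
Let $z = e^{2\pi i/d}$. Given such a $c$, the function $W(\xi) = \lim_n z^{c(\xi(n)) - n}$
satisfies $W\circ\sigma = zW$, so $z \in \Sigma(h)$. Conversely, suppose that $z \in \Sigma(h)$,
and choose $W$ with $W\circ\sigma = zW$ and $W^d = 1$. When $h(v) > 0$, choose $c(v)$ so that
$z^{c(v)}$ is a $d$th root of unity nearest to $f_W(v)/h(v)$. Define $c$ arbitrarily elsewhere.
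By~\eqref{eq:limit}, almost every $\xi$ satisfies $z^{c(\xi(n))} = z^nW(\xi)$ for all large $n$.
\end{proof}

We say that $h$ is \emph{recurrent in a component $C$} if some $v \in C$ satisfies $h(v) > 0$
and $\sum_n e^{-\beta n}A^n(v,v) = \infty$.

\begin{prp}\label{prp:rigid}
Let $h$ be a minimal $\beta$-harmonic vector.
\begin{enumerate}
\item\label{it:short} Let $V_p = \{v : A^p(v,v) > 0\}$, where $p \ge 1$. If the paths that visit
$V_p$ infinitely often form a set of positive measure, then $\Sigma(h) \subseteq \Lambda_p$, and
so $\Pp(h) \mid p$.
\item\label{it:rec} If $h$ is recurrent in $C$, then $\Sigma(h) = \Lambda_{\Pp_C}$, and so
$\Pp(h) = \Pp_C$.
\end{enumerate}
\end{prp}
\begin{proof}
(\ref{it:short}) When $\xi(n) \in V_p$, the conditional probability that $\xi(n+p) = \xi(n)$,
given the first $n$ edges, is at least $e^{-\beta p}$. Apply L\'evy's conditional Borel--Cantelli
lemma \cite[12.15]{Wi} along each residue class modulo $p$. It shows that almost every path that
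visits $V_p$ infinitely often has $\xi(n+p) = \xi(n)$ for infinitely many $n$. If $W$ is
$\TT$-valued and $W\circ\sigma = zW$, then~\eqref{eq:limit} gives $W(\xi) = z^{-p}W(\xi)$ for
almost all such paths. Hence $z^p = 1$.

(\ref{it:rec}) Take $v$ as in the definition. Then $v$ is a recurrent state of the Markov chain,
so almost every path in $Z(v)$ visits $v$ infinitely often. By~(\ref{it:short}),
$\Sigma(h) \subseteq \Lambda_p$ whenever $A^p(v,v) > 0$, and so
$\Sigma(h) \subseteq \Lambda_{\Pp_C}$. These paths never leave $C$, so they respect any extension
to $E^0$ of the cyclic colouring of $C$. Proposition~\ref{prp:colour} gives the reverse inclusion.
\end{proof}

\section{KMS states}\label{sec:KMS}

Fix $\beta \in \RR$. Put
\[
y_\beta(v) = \sum_{\lambda \in E^*v} e^{-\beta|\lambda|} \in [1,\infty]
\qquad\text{and}\qquad
\Omega_\beta = \{x \in \Omega : y_\beta(r(x)) < \infty\}.
\]
Let $\Hh_\beta$ be the set of minimal $\beta$-harmonic vectors $h$ with $\sum_v h(v) = 1$. Our
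main result is the following.

\begin{thm}\label{thm:main}
Let $E$ be a row-finite graph with no sources, let $\omega$ be arbitrary, and let
$\beta \in \RR$.
\begin{enumerate}
\item\label{it:m1} There is an injective affine map $\theta \mapsto \phi_\theta$ from
$\Mm_1^+(\Omega_\beta)$ to the KMS$_\beta$ states of $\Tt(E,\omega)$ with the following property.
Every KMS$_\beta$ state can be written as $c\phi_\theta + (1-c)\psi$, where $0 \le c \le 1$ and
$\psi$ is a KMS$_\beta$ state that factors through $C^*(E,\omega)$. The two summands are unique,
and a summand with coefficient $0$ is omitted.
\item\label{it:m2} Let $h \in \Hh_\beta$. The KMS$_\beta$ states with $\phi(q_v) = h(v)$ for all
$v$ factor through $C^*(E,\omega)$. They form a face that is affinely homeomorphic to
$\Mm_1^+(\ZZ_{\gcd(\Pp(h),\omega)})$.
\item\label{it:m3} The extremal KMS$_\beta$ states of $\Tt(E,\omega)$ are the states $\phi_x$
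of~\eqref{eq:phix}, for $x \in \Omega_\beta$, and the states $\phi_{h,b}$ of~\eqref{eq:phihb},
for $h \in \Hh_\beta$ and $b \in \ZZ_{\gcd(\Pp(h),\omega)}$. These are pairwise distinct, and
those that factor through $C^*(E,\omega)$ are exactly the $\phi_{h,b}$.
\item\label{it:m4} If $h \in \Hh_\beta$ is recurrent in a component $C$, then there are exactly
$\gcd(\Pp_C,\omega)$ states $\phi_{h,b}$.
\end{enumerate}
\end{thm}

\subsection{Characterising KMS states}
For a state $\phi$, let $m^\phi \in \Mm_1^+(\Omega)$ be the measure that represents
$\phi\circ\pi$. For a positive measure $m$ on $\Omega$, define $Lm$ by
\[
\int f\,d(Lm) = e^{-\beta}\sum_{e \in E^1}\int f_e\,dm.
\]
The following lemma is proved for finite graphs in \cite[Section~6]{RRS}.

\begin{lem}\label{lem:char}
A state $\phi$ of $\Tt(E,\omega)$ is KMS$_\beta$ if and only if
\begin{equation}\label{eq:char}
\phi(t_\mu\pi(f)t_\nu^*) = \delta_{\mu,\nu}\,e^{-\beta|\mu|}\int_{s(\mu)\Omega} f\,dm^\phi
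\end{equation}
for all spanning elements. In that case $Lm^\phi \le m^\phi$, and the vector $g(v) = \phi(q_v)$
satisfies
\begin{equation}\label{eq:defect}
\phi(\Delta_v) = (m^\phi - Lm^\phi)(v\Omega) = g(v) - e^{-\beta}(Ag)(v).
\end{equation}
\end{lem}
\begin{proof}
Suppose that $\phi$ is KMS$_\beta$. If $|\mu| \ne |\nu|$, then invariance makes the left-hand
side of~\eqref{eq:char} vanish. If $|\mu| = |\nu|$, it equals
$e^{-\beta|\mu|}\phi(\pi(f)t_\nu^*t_\mu)$, and $t_\nu^*t_\mu = \delta_{\mu,\nu}q_{s(\mu)}$.

Conversely, suppose that~\eqref{eq:char} holds. Then $\phi$ is invariant. The elements $a$ such
that $\phi(ab) = \phi(b\alpha_{i\beta}(a))$ for all $b$ form an algebra, which contains the
adjoint of each of its homogeneous elements. So it suffices to take $b = t_\mu\pi(f)t_\nu^*$ and
either $a = \pi(f')$ or $a = t_e$. In the first case both sides equal
$\delta_{\mu,\nu}e^{-\beta|\mu|}\int ff'_\mu\,dm^\phi$. In the second, both sides vanish unless
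$\nu = e\mu$, and then both equal $e^{-\beta|\nu|}\int_{s(\mu)\Omega}f\,dm^\phi$.

Finally, if $f \ge 0$ is supported in $v\Omega$, then \eqref{eq:rel} and~\eqref{eq:char} give
\[
0 \le \phi(\pi(f)\Delta_v) = \int f\,dm^\phi - \int f\,d(Lm^\phi).
\]
Taking $f = \chi_{v\Omega}$ gives~\eqref{eq:defect}.
\end{proof}

In particular, a KMS$_\beta$ state $\phi$ is determined by $m^\phi$.

\subsection{States of finite type}
Fix $x \in \Omega_\beta$, and let $\{\one_\lambda\}$ be the usual basis of $\ell^2(E^*r(x))$. The
formulas
\[
t_e\one_\lambda = \delta_{s(e),r(\lambda)}\one_{e\lambda}
\qquad\text{and}\qquad
\pi(f)\one_\lambda = f(\lambda\cdot x)\one_\lambda
\]
satisfy the relations~\eqref{eq:rel}, and so define a representation of $\Tt(E,\omega)$. Define
a state by
\begin{equation}\label{eq:phix}
\phi_x(a) = \frac{1}{y_\beta(r(x))}\sum_{\lambda \in E^*r(x)}
e^{-\beta|\lambda|}(a\one_\lambda \mid \one_\lambda).
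\end{equation}
Only the paths $\lambda = \mu\lambda' = \nu\lambda'$ contribute to
$\phi_x(t_\mu\pi(f)t_\nu^*)$. So $\phi_x$ satisfies~\eqref{eq:char}, with
$m^{\phi_x} = y_\beta(r(x))^{-1}\sum_{j \ge 0}L^j\delta_x$. The map $x \mapsto \phi_x$ is
weak$^*$ continuous. So for $\theta \in \Mm_1^+(\Omega_\beta)$ we obtain a KMS$_\beta$ state
$\phi_\theta = \int\phi_x\,d\theta(x)$, and
\begin{equation}\label{eq:theta}
m^{\phi_\theta} = \sum_{j \ge 0}L^j\big((y_\beta\circ r)^{-1}\theta\big),
\qquad
m^{\phi_\theta} - Lm^{\phi_\theta} = (y_\beta\circ r)^{-1}\theta.
\end{equation}

\subsection{States of infinite type}
Let $X = E^\infty\times\ZZ_\omega$. For $\xi \in Z(s(\mu))$, put
$\mu\cdot(\xi,a) = (\mu\xi, a + |\mu|)$. We call a measure $\eta$ on $X$ \emph{conformal} if
$\eta(e\cdot B) = e^{-\beta}\eta(B)$ for all $e \in E^1$ and all Borel
$B \subseteq Z(s(e))\times\ZZ_\omega$.

Define a continuous map $\kappa : X \to \Omega$ by letting $\kappa(\xi,a)_k$ be the initial
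segment of $\xi$ in $E^{<n_k}$ whose length is congruent to $a$ modulo $n_k$. Then
$\kappa(e\cdot w) = e\cdot\kappa(w)$ and $\ell(\kappa(\xi,a)) = a$. Since
$\kappa^{-1}(Z(\tau,k)) = Z(\tau)\times(|\tau| + n_k\ZZ_\omega)$, every conformal $\eta$
satisfies
\begin{equation}\label{eq:push}
\kappa_*\eta(Z(\tau,k)) = e^{-\beta|\tau|}\,\eta\big(Z(s(\tau))\times n_k\ZZ_\omega\big).
\end{equation}

\begin{prp}\label{prp:conformal}
For each conformal probability measure $\eta$ there is a KMS$_\beta$ state $\psi_\eta$ that
factors through $C^*(E,\omega)$ and has $m^{\psi_\eta} = \kappa_*\eta$. Every
$m \in \Mm_1^+(\Omega)$ with $Lm = m$ equals $\kappa_*\eta$ for a unique such $\eta$. Hence
$\eta \mapsto \psi_\eta$ is an affine bijection onto the KMS$_\beta$ states that factor through
$C^*(E,\omega)$.
\end{prp}
\begin{proof}
On $\ell^2(X\times\ZZ)$, put $t_e\one_{w,n} = \one_{e\cdot w,n+1}$ when $e\cdot w$ is defined,
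and $t_e\one_{w,n} = 0$ otherwise. Put $\pi(f)\one_{w,n} = f(\kappa(w))\one_{w,n}$. These
operators satisfy~\eqref{eq:rel}. Each point of $X$ is uniquely of the form $e\cdot w$, so every
$\Delta_v$ acts as $0$. The vector state of $\one_{w,0}$ vanishes at $t_\mu\pi(f)t_\nu^*$ unless
$\mu = \nu$ and $w = \mu\cdot w'$ for some $w'$, and then its value is $f(\kappa(w'))$. So these
vector states depend continuously on $w$. Let $\psi_\eta$ be their integral against $\eta$.
Conformality gives~\eqref{eq:char} with $m^{\psi_\eta} = \kappa_*\eta$.

Now suppose that $Lm = m$, and put $\eta_v = \ell_*(m|_{v\Omega})$. A conformal $\eta$ with
$\kappa_*\eta = m$ must satisfy
\begin{equation}\label{eq:etadef}
\eta(Z(\mu)\times B) = e^{-\beta|\mu|}\eta_{s(\mu)}(B - |\mu|),
\end{equation}
so there is at most one. The equation $Lm = m$ gives
$\eta_v(B) = e^{-\beta}\sum_{e \in vE^1}\eta_{s(e)}(B - 1)$. Hence~\eqref{eq:etadef} is finitely
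additive on compact open sets, and extends to a conformal probability measure. Using
\eqref{eq:push} and then~\eqref{eq:cyl}, we obtain
\[
\kappa_*\eta(Z(\tau,k)) = e^{-\beta|\tau|}m(Z(s(\tau),k)) = (L^{|\tau|}m)(Z(\tau,k))
= m(Z(\tau,k)).
\]
For the last statement, if $\phi$ factors through $C^*(E,\omega)$, then $Lm^\phi = m^\phi$
by~\eqref{eq:defect}.
\end{proof}

The marginal of a conformal probability measure $\eta$ on $E^\infty$ is $m_h$, where
$h(v) = \psi_\eta(q_v)$. We now find all the $\eta$ with a given minimal marginal.

Fix $h \in \Hh_\beta$, and put $D = \gcd(\Pp(h),\omega)$ and $d_k = \gcd(\Pp(h),n_k)$. Then
$\Lambda_D = \Sigma(h)\cap\Lambda_\omega$ and $\ZZ_D = \varprojlim\ZZ/d_k\ZZ$. Since
$e^{-2\pi i/d_k} \in \Sigma(h)$, there are Borel functions
$\Gamma_k : E^\infty \to \ZZ/d_k\ZZ$ with $\Gamma_k\circ\sigma = \Gamma_k - 1$ almost everywhere.
The difference $\Gamma_{k+1} - \Gamma_k$, taken modulo $d_k$, is invariant and hence constant.
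After adding constants inductively, the $\Gamma_k$ combine into a Borel function
\[
\Gamma : E^\infty \to \ZZ_D \quad\text{with}\quad \Gamma(e\xi) = \Gamma(\xi) + 1
\text{ almost everywhere.}
\]
It is unique up to an additive constant, and we fix one choice.

Let $a \mapsto \bar a$ be the quotient map $\ZZ_\omega \to \ZZ_D$. For $b \in \ZZ_D$, let
$\varpi_b$ be the translate to $\{a : \bar a = b\}$ of normalised Haar measure on the kernel.
For $z \in \Lambda_\omega$ we have
\begin{equation}\label{eq:haar}
\int z^a\,d\varpi_b(a) = \begin{cases} z^b &\text{if } z \in \Lambda_D,\\
0 &\text{otherwise.}\end{cases}
\end{equation}
The measure $\eta_{h,b} = \int \delta_\xi\times\varpi_{b + \Gamma(\xi)}\,dm_h(\xi)$ is conformal,
and we put $\phi_{h,b} = \psi_{\eta_{h,b}}$. Averaging~\eqref{eq:haar} over $z \in \Lambda_{n_k}$
shows that $\varpi_b(n_k\ZZ_\omega)$ is $d_k/n_k$ if $b \in d_k\ZZ_D$, and $0$ otherwise. So
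for $\mu,\nu \in E^*r(\tau)$, equation~\eqref{eq:push} gives
\begin{equation}\label{eq:phihb}
\phi_{h,b}(t_\mu\pi_{(\tau,k)}t_\nu^*) = \delta_{\mu,\nu}\,e^{-\beta|\mu\tau|}\,
\frac{d_k}{n_k}\,m_h\big(\{\xi \in Z(s(\tau)) : b + \Gamma(\xi) \in d_k\ZZ_D\}\big).
\end{equation}

\begin{prp}\label{prp:fibre}
Let $h \in \Hh_\beta$. The map $\theta \mapsto \int\eta_{h,b}\,d\theta(b)$ is an affine bijection
from $\Mm_1^+(\ZZ_D)$ onto the conformal measures with marginal $m_h$.
\end{prp}
\begin{proof}
The map $(\xi,a) \mapsto \bar a - \Gamma(\xi)$ pushes $\eta_{h,b}$ forward to $\delta_b$. So it
pushes $\int\eta_{h,b}\,d\theta(b)$ forward to $\theta$, which proves injectivity.

Let $\eta$ be conformal with marginal $m_h$, and let $\theta$ be its image under the same map.
For $z \in \Lambda_\omega$, define $W_z \in L^\infty(m_h)$ by
\[
\int_B W_z\,dm_h = \int_{B\times\ZZ_\omega} z^a\,d\eta(\xi,a)
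\quad\text{for Borel } B \subseteq E^\infty.
\]
The characters span a dense subspace of $C(\ZZ_\omega)$, so the $W_z$ determine $\eta$.
Conformality gives $W_z(e\xi) = zW_z(\xi)$, that is, $W_z\circ\sigma = z^{-1}W_z$.

If $z \notin \Lambda_D$, then $z^{-1} \notin \Sigma(h)$, so $W_z = 0$. If $z \in \Lambda_D$, then
$z^{-\Gamma}W_z$ is invariant. It is therefore constant, and equal to its integral
\[
\int z^{\bar a - \Gamma(\xi)}\,d\eta(\xi,a) = \int z^b\,d\theta(b).
\]
By~\eqref{eq:haar}, the measure $\int\eta_{h,b}\,d\theta(b)$ has the same functions $W_z$, so it
equals $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(\ref{it:m1}) Let $\phi$ be KMS$_\beta$. Put $m = m^\phi$ and $\varepsilon = m - Lm \ge 0$. Since
$m = \sum_{j<N}L^j\varepsilon + L^Nm$ for all $N$, the measure
$m_\infty = m - \sum_{j \ge 0}L^j\varepsilon$ is positive, and it satisfies
$Lm_\infty = m_\infty$. The total mass of $\sum_j L^j\varepsilon$ is
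\[
c = \int y_\beta\circ r\,d\varepsilon \le 1.
\]
So $\varepsilon$ is concentrated on $\Omega_\beta$, and $(y_\beta\circ r)\varepsilon = c\theta$
with $\theta \in \Mm_1^+(\Omega_\beta)$. Proposition~\ref{prp:conformal} gives
$m_\infty = (1-c)\kappa_*\eta$ for a conformal $\eta$. By~\eqref{eq:theta} and
Lemma~\ref{lem:char}, we have $\phi = c\phi_\theta + (1-c)\psi_\eta$. For any decomposition of
this form, \eqref{eq:theta} gives $c\theta = (y_\beta\circ r)(m - Lm)$. This proves uniqueness,
and also injectivity of $\theta \mapsto \phi_\theta$.

(\ref{it:m2}) If $\phi(q_v) = h(v)$ for all $v$, then $Lm^\phi = m^\phi$ by~\eqref{eq:defect}.
So $\phi = \psi_\eta$ for a conformal $\eta$ with marginal $m_h$.
Proposition~\ref{prp:fibre} identifies the set of these states with $\Mm_1^+(\ZZ_D)$.
By~\eqref{eq:phihb}, the map $b \mapsto \phi_{h,b}$ is continuous. So the identification is
continuous, and by compactness it is a homeomorphism.

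Suppose that such a $\phi$ dominates a positive multiple of a KMS$_\beta$ state $\phi'$. Then
$\phi'(\Delta_v) = 0$ for all $v$. So $v \mapsto \phi'(q_v)$ is $\beta$-harmonic, has sum $1$,
and is dominated by a multiple of $h$. By minimality it equals $h$. Thus these states form a face.

(\ref{it:m3}) By~(\ref{it:m1}), the map $\phi \mapsto (c\theta,(1-c)\eta)$ is an affine bijection
onto the pairs, of total mass $1$, consisting of a measure on $\Omega_\beta$ and a conformal
measure. So the extremal states are the $\phi_x$, and the $\psi_\eta$ for which $\eta$ is
extremal among conformal probability measures.

Let $\eta$ have marginal $m_h$. If $h$ is not minimal, Lemma~\ref{lem:martingale} provides a set
$B$, invariant up to null sets, with $0 < m_h(B) < 1$. The restrictions of $\eta$ to
$B\times\ZZ_\omega$ and to its complement are conformal, so $\eta$ is not extremal. If $h$ is
minimal, then~(\ref{it:m2}) shows that $\eta$ is extremal if and only if it is one of the
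$\eta_{h,b}$. Distinctness, and the assertion about factoring, follow from (\ref{it:m1})
and~(\ref{it:m2}).

(\ref{it:m4}) This follows from Proposition~\ref{prp:rigid}(\ref{it:rec}).
\end{proof}

\begin{rmk}
Let $F : E^1 \to \RR$, extended additively to paths, and consider the dynamics that fixes each
$\pi(f)$ and multiplies $t_e$ by $e^{itF(e)}$. It fixes each $U_z$, so by~\eqref{eq:U} its KMS
states are $\gamma_z$-invariant for $z \in \Lambda_\omega$. If $\omega$ is infinite, then
$\Lambda_\omega$ is dense in $\TT$, and so they are gauge-invariant. The proofs of
(\ref{it:m1})--(\ref{it:m3}) then apply with $e^{-\beta F(\mu)}$ in place of $e^{-\beta|\mu|}$,
and with the matrix $\big(\sum_{e \in vE^1w}e^{-\beta F(e)}\big)_{v,w}$ in place of $e^{-\beta}A$.
\end{rmk}

\subsection{Finite graphs}
Let $E$ be finite, and write $A_C$ for the block of $A$ belonging to a component $C$. Call $C$
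\emph{distinguished} if $\rho(A_{C'}) < \rho(A_C)$ for every component $C' \ne C$ with
$C'E^*C \ne \emptyset$. The Frobenius--Victory theorem \cite[Theorem~3.7]{Sch} says the following.
For each distinguished $C$ there is a unique nonnegative eigenvector $h^C$ of $A$ with sum $1$,
eigenvalue $\rho(A_C)$ and support $\{v : vE^*C \ne \emptyset\}$. Every nonnegative eigenvector
with eigenvalue $e^\beta$ is a nonnegative combination of the $h^C$ with $\rho(A_C) = e^\beta$.

\begin{cor}\label{cor:finite}
Let $E$ be a finite graph with no sources. Then $\Omega_\beta$ consists of the $x$ such that
$\rho(A_C) < e^\beta$ for every component $C$ with $CE^*r(x) \ne \emptyset$. The number of
extremal KMS$_\beta$ states of $C^*(E,\omega)$ is
\[
\sum_{C \text{ distinguished},\ \rho(A_C) = e^\beta}\gcd(\Pp_C,\omega).
\]
\end{cor}
\begin{proof}
The series $y_\beta(v)$ converges exactly when the restriction of $A$ to
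$\{w : wE^*v \ne \emptyset\}$ has spectral radius less than $e^\beta$. This gives the first
statement. If $C$ and $C'$ are distinct distinguished components with the same spectral radius,
then $h^C$ vanishes on $C'$. So the $h^C$ with $\rho(A_C) = e^\beta$ are linearly independent,
and they are exactly the elements of $\Hh_\beta$. For $v \in C$, Perron--Frobenius theory gives
$\sum_n\rho(A_C)^{-n}A_C^n(v,v) = \infty$. So $h^C$ is recurrent in $C$, and
Theorem~\ref{thm:main}(\ref{it:m4}) applies.
\end{proof}

If $E$ is also strongly connected, then $\Omega_\beta = \Omega$ for $\beta > \ln\rho(A)$, and
$\Omega_\beta$ is empty otherwise. The set $\Hh_\beta$ is a singleton for $\beta = \ln\rho(A)$,
and is empty otherwise. So we recover \cite[Theorem~6.1]{RRS}.

\subsection{Factor types}
The representation defining $\phi_x$ is irreducible, because $\Delta_{r(x)}$ acts as the
projection onto the cyclic vector $\one_{r(x)}$. So $\phi_x$ has type~I.

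For the other states we use Connes' invariant $T(M)$, the set of times at which the modular group
of a faithful normal state on a factor $M$ is inner \cite{Co}. When $M$ has separable predual,
$T(M) = \RR$ if and only if $M$ is semifinite, and $T(M)$ is discrete if $M$ has type
$\mathrm{III}_\lambda$ with $0 < \lambda \le 1$.

\begin{thm}\label{thm:type}
Let $\beta \ne 0$ and $h \in \Hh_\beta$, and let $M$ be the factor generated by the GNS
representation of a state $\phi = \phi_{h,b}$. Then
\[
T(M) = \{t \in \RR : e^{i\beta t} \in \Sigma(h)\Lambda_\omega\}.
\]
If $\omega$ is infinite, then $M$ is semifinite when $\Sigma(h) = \TT$, and has type
$\mathrm{III}_0$ otherwise. In particular, it has type $\mathrm{III}_0$ if $\omega$ is infinite
and $h$ is recurrent in a component.
\end{thm}
\begin{proof}
We suppress the GNS representation, and extend $\phi$ and $\gamma$ normally to $M$. By
\cite[Section~5.3]{BR}, $M$ is a factor, $\phi$ is faithful on $M$, and its modular group is
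$t \mapsto \alpha_{-\beta t}$. So we must show that the group
$G = \{z : \gamma_z \text{ is inner on } M\}$ equals $\Sigma(h)\Lambda_\omega$.

We have $\Lambda_\omega \subseteq G$ by~\eqref{eq:U}. The projections $t_\mu t_\mu^*$ generate a
copy of $L^\infty(m_h)$ in $M$. It commutes with $\pi(C_0(\Omega))$, and its elements satisfy
$Wt_e = t_eW'$, where $W'(\xi) = W(e\xi)$ on $Z(s(e))$. So a $\TT$-valued $W$ with
$W\circ\sigma = z^{-1}W$ implements $\gamma_z$. Hence $\Sigma(h) \subseteq G$.

Conversely, suppose that a unitary $u \in M$ implements $\gamma_z$. Since
$\phi\circ\gamma_z = \phi$, the unitary $u$ is in the centraliser of $\phi$. As $\beta \ne 0$, it
is therefore fixed by $\gamma$. For $\zeta \in \Lambda_\omega$, put
$f_\zeta(v) = \phi(uU_\zeta q_v)$. The unitary $uU_\zeta$ is fixed by $\gamma$ and implements
$\gamma_{z\zeta}$. So $|f_\zeta| \le h$, and invariance and the KMS condition give
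\begin{equation}\label{eq:twisted}
\phi(uU_\zeta t_\mu t_\nu^*) = \delta_{\mu,\nu}(z\zeta e^{-\beta})^{|\mu|}f_\zeta(s(\mu)).
\end{equation}
Summing over $\mu = \nu \in vE^1$ shows that $Af_\zeta = (z\zeta)^{-1}e^\beta f_\zeta$.

In $M$, the Cuntz--Krieger relation and~\eqref{eq:cyl} give
\[
\pi_{(\tau,k)} = t_\tau\pi_{(s(\tau),k)}t_\tau^*
= \frac{1}{n_k}\sum_{\zeta \in \Lambda_{n_k}}t_\tau U_\zeta t_\tau^*.
\]
So the elements $U_\zeta t_\mu t_\nu^*$ span a $\sigma$-weakly dense subspace of $M$. Since
$\phi(uu^*) = 1$, it follows from~\eqref{eq:twisted} that some $f_\zeta$ is nonzero. Hence
$z\zeta \in \Sigma(h)$, and $z \in \Sigma(h)\Lambda_\omega$.

Now let $\omega$ be infinite. Then $T(M)$ is dense in $\RR$. So $M$ is semifinite if
$\Sigma(h)\Lambda_\omega = \TT$, and has type $\mathrm{III}_0$ otherwise. For each $v$ and $N$,
the set of $z$ that admit an eigenvector $f$ with $|f| \le h$ and $|f(v)| \ge 1/N$ is closed, by
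compactness and row-finiteness. So $\Sigma(h)$ is an $F_\sigma$. If countably many of its
translates cover $\TT$, then it has interior by Baire's theorem, and so it equals $\TT$. The last
assertion follows from Proposition~\ref{prp:rigid}(\ref{it:rec}).
\end{proof}

\section{Phase transitions and simplicity}\label{sec:phase}

Proposition~\ref{prp:conformal}, with $\omega = 1$, identifies the KMS$_\beta$ states of $C^*(E)$
with the $\beta$-harmonic vectors of sum $1$. Suppose that there is exactly one, and call it
$h_\beta$. Then $h_\beta$ is minimal, and by Theorem~\ref{thm:main}(\ref{it:m2}) the
KMS$_\beta$ simplex of $C^*(E,\omega)$ is $\Mm_1^+(\ZZ_{\gcd(\Pp(h_\beta),\omega)})$. In this
section we determine all the ways in which this simplex can depend on $\beta$.

\begin{thm}\label{thm:realise}
Let $\beta_0 > 0$, and let $\dd$ be a function from $[\beta_0,\infty)$ to the supernatural
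numbers. The following are equivalent.
\begin{enumerate}
\item\label{it:r1} For each integer $d \ge 1$, the set
$S_d = \{\beta \ge \beta_0 : d \mid \dd(\beta)\}$ is an $F_\sigma$.
\item\label{it:r2} There is a row-finite graph $E$ with no sources such that, for each
$\beta \ge \beta_0$, the algebra $C^*(E)$ has a unique KMS$_\beta$ state and
$\Pp(h_\beta) = \dd(\beta)$.
\item\label{it:r3} There is a graph as in~(\ref{it:r2}) that is infinite, strongly connected and
of period $1$, and such that no $\Tt(E,\omega)$ has a KMS$_\beta$ state with $\beta < \beta_0$.
\end{enumerate}
For a graph as in~(\ref{it:r3}) and every $\omega$, the algebra $C^*(E,\omega)$ is simple, and
its KMS$_\beta$ simplex is $\Mm_1^+(\ZZ_{\gcd(\dd(\beta),\omega)})$ for all $\beta \ge \beta_0$.
\end{thm}

We need two elementary lemmas.

\begin{lem}\label{lem:series}
Let $S$ be an $F_\sigma$ subset of a metric space $J$. There is a sequence of continuous
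functions $g_n : J \to [0,1]$ such that $\sum_n g_n(x) < \infty$ if and only if $x \in S$.
\end{lem}
\begin{proof}
Write $S$ as an increasing union of closed sets $K_i$. Let $\rho_i$ be the distance to $K_i$,
with $\rho_i = 1$ if $K_i = \emptyset$. The functions
$\min(1,(n+1)\rho_i) - \min(1,n\rho_i)$, for $n \ge 0$, sum to $\chi_{J\setminus K_i}$. Enumerate
them over all $i$ and $n$. Their sum at $x$ is the number of $i$ with $x \notin K_i$.
\end{proof}

\begin{lem}\label{lem:approx}
Let $K \subseteq (0,1)$ be compact, let $g : K \to [0,\infty)$ be continuous, let $M,N \ge 1$ be
integers, and let $\epsilon > 0$. There are nonzero polynomials $G,H$ with nonnegative integer
coefficients such that $|x^MH(x^N)/G(x^N) - g(x)| \le \epsilon$ on $K$.
\end{lem}
\begin{proof}
Regard $x^{-M}(g(x) + \epsilon/2)$ as a function of $x^N/(1 + x^N)$, and extend it to a strictly
positive continuous function $\tilde g$ on $[0,1]$. The Bernstein polynomials of $\tilde g$
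converge uniformly to $\tilde g$, and their values at $x^N/(1 + x^N)$ are
\[
(1 + x^N)^{-n}\sum_{i=0}^n\tilde g(i/n)\binom{n}{i}x^{Ni}.
\]
Take $n$ large, replace each $\tilde g(i/n)$ by a nearby positive rational, and clear
denominators.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:realise}]
Clearly (\ref{it:r3}) implies~(\ref{it:r2}). Suppose that (\ref{it:r2}) holds, and let
$z = e^{2\pi i/d}$. For $v \in E^0$ and $N \ge 1$, consider the triples $(\beta,h,f)$ with
$\beta \in [\beta_0,\beta_0 + N]$ and
\[
|f| \le h,\qquad \sum_w h(w) \le 1,\qquad Ah = e^\beta h,\qquad Af = ze^\beta f,\qquad
|f(v)| \ge 1/N.
\]
Since $E$ is row-finite, they form a compact set in the product topology. In any such triple, $h$
is a nonzero multiple of $h_\beta$. So $S_d$ is the union over $v$ and $N$ of the projections of
these sets to the first coordinate. This proves~(\ref{it:r1}).

Now suppose that (\ref{it:r1}) holds. We use the variable $x = e^{-\beta}$, put
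$x_0 = e^{-\beta_0}$, and regard the $S_d$ as subsets of $J = (0,x_0]$. Let
$J_j = [x_0/(j+1),x_0]$. We shall build a chain of blocks, where the time taken to cross the
$j$th block has generating polynomial $P_j$. We then make the graph strongly connected by adding
long return paths, a device used by Thomsen \cite{Th1, Th2}.

\smallskip\noindent\emph{Step 1: the polynomials.}
Apply Lemma~\ref{lem:series} to $S_d$ for each prime power $d > 1$, and enumerate the results.
This gives prime powers $d_j$ and continuous functions $g_j : J \to [0,1]$, for $j \ge 1$, such
that for each prime power $d > 1$,
\begin{equation}\label{eq:gj}
\sum_{j\,:\,d_j = d} g_j(x) < \infty \iff x \in S_d.
\end{equation}
Write $d_j = p^i$ with $p$ prime. Let $N_j = j!\,d_j$, and let $M_j$ be $p^{i-1}$ times the
largest divisor of $N_j$ that is prime to $p$. Then for each prime power $d$ dividing $N_j$,
\begin{equation}\label{eq:Mj}
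d \nmid M_j \iff d_j \mid d.
\end{equation}
Use Lemma~\ref{lem:approx} to choose $G_j$ and $H_j$ so that
$R_j(x) = x^{M_j}H_j(x^{N_j})/G_j(x^{N_j})$ satisfies $|R_j - g_j| \le 2^{-j}$ on $J_j$. Put
$P_0(x) = x + x^2$, and for $j \ge 1$ put
\[
P_j(x) = c_j\,x\,\big(G_j(x^{N_j}) + x^{M_j}H_j(x^{N_j})\big),
\]
where $c_j$ is a positive integer. Write $P_j(x) = \sum_{l \ge 1}a_{j,l}x^l$, and let $I_j$ be the
sum of the $l$ with $a_{j,l} \ne 0$. This does not depend on $c_j$, so we can choose $c_j$ so that
$P_j \ge 2^jI_j$ on $J_j$. Put $\Pi_j = P_0\cdots P_{j-1}$.

For $j \ge 1$, choose an integer $k_j > j^2$ with $\Pi_j(x_0)x_0^{k_j} \le 2^{-j-1}$. Then choose
an integer $b_j \ge 1$ with
\[
2^{-j-2} \le b_j\Pi_j(x_0)x_0^{k_j} \le 2^{-j-1}.
\]
The series $\Phi(x) = \sum_{j \ge 1}b_j\Pi_j(x)x^{k_j}$ is at most $1/2$ on $J$. It diverges for
$x > x_0$, because its $j$th term is then at least $2^{-j-2}(x/x_0)^{j^2}$.

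\smallskip\noindent\emph{Step 2: the graph.}
The vertices of $E$ are $v_j$ for $j \ge 0$, $w_k$ for $k \ge 1$, and $u_{j,l,i}$ for
$a_{j,l} \ne 0$ and $1 \le i < l$. We write $w_0 = v_0$ and $u_{j,l,0} = v_{j+1}$. The nonzero
entries of $A$ are
\begin{gather*}
A(v_j,u_{j,l,l-1}) = a_{j,l},\qquad A(u_{j,l,i},u_{j,l,i-1}) = 1 \quad (i \ge 1),\\
A(v_j,w_{k_j-1}) = b_j \quad (j \ge 1),\qquad A(w_k,w_{k-1}) = 1 \quad (k \ge 1).
\end{gather*}
This graph is row-finite and has no sources. It is strongly connected because $k_j \to \infty$.
It has closed paths of lengths $k_1 + 1$ and $k_1 + 2$, so its period is $1$.

\smallskip\noindent\emph{Step 3: the harmonic vectors.}
The equation $Ah = e^\beta h$ says that $h(w_k) = x^kh(v_0)$, that
$h(u_{j,l,i}) = x^ih(v_{j+1})$, and that
\[
h(v_j) = P_j(x)h(v_{j+1}) + b_jx^{k_j}h(v_0),
\]
where the last term is absent for $j = 0$. The last of these conditions is equivalent to
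\begin{equation}\label{eq:hvj}
\Pi_j(x)h(v_j) = h(v_0)\Big(1 - \sum_{1 \le i < j}b_i\Pi_i(x)x^{k_i}\Big)
\quad\text{for all } j \ge 1.
\end{equation}
So for $x \in J$ there is a $\beta$-harmonic vector $h$, unique up to scalars. The values $h(w_k)$
are summable. The vertices $u_{j,l,i}$ with a given $j$, including $v_{j+1}$, contribute at most
$I_jh(v_0)/\Pi_{j+1}(x)$ to $\sum_v h(v)$. This is $O(2^{-j})$, because $x \in J_j$ for all large
$j$. So $h$ is summable, and $C^*(E)$ has a unique KMS$_\beta$ state.

If $\phi$ is any KMS$_\beta$ state of $\Tt(E,\omega)$, then $g(v) = \phi(q_v)$ satisfies
$Ag \le e^\beta g$ by Lemma~\ref{lem:char}. Strong connectedness gives $g(v_0) > 0$. The
calculation above, with inequalities, gives $g(v_0) \ge \Phi(x)g(v_0)$. So $x \le x_0$, that is,
$\beta \ge \beta_0$.

\smallskip\noindent\emph{Step 4: the asymptotic period.}
Fix $x \in J$ and let $h = h_\beta$. Let $Y_j$ be the set of paths in $Z(v_j)$ that visit no
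$w_k$ with $k \ge 1$. By~\eqref{eq:hvj},
\[
m_h(Y_0) = \lim_j\Pi_j(x)h(v_j) = h(v_0)(1 - \Phi(x)) > 0.
\]
Let $\PP$ be the normalised restriction of $m_h$ to $Y_0$. A path in $Y_0$ visits
$v_0,v_1,v_2,\dots$ in turn; let $L_j$ be the length of its segment between $v_j$ and $v_{j+1}$.
By~\eqref{eq:conf} we have $m_h(Y_0) = \Pi_j(x)m_h(Y_j)$, so each possible initial segment
$\mu$ with source $v_j$ has probability $x^{|\mu|}/\Pi_j(x)$. Hence the $L_j$ are independent,
and $\PP(L_j = l) = a_{j,l}x^l/P_j(x)$.

We claim that
\begin{equation}\label{eq:BC}
d \mid \Pp(h) \iff
\sum_j\Big(1 - \max_{a \in \ZZ/d\ZZ}\PP(L_j \equiv a \bmod d)\Big) < \infty.
\end{equation}
If $d \mid \Pp(h)$, take $c$ as in Proposition~\ref{prp:colour}. Almost surely,
$L_j \equiv c(v_{j+1}) - c(v_j)$ for all large $j$. So the series converges by the second
Borel--Cantelli lemma. Conversely, suppose that the series converges, and let $a_j$ attain the
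$j$th maximum. Choose $c : E^0 \to \ZZ/d\ZZ$ with $c(v_{j+1}) = c(v_j) + a_j$ and
$c(u_{j,l,i}) = c(v_{j+1}) - i$. Then $c$ increases by $1$ along each edge of every segment whose
length is congruent to $a_j$. By the first Borel--Cantelli lemma, almost every path in $Y_0$
eventually respects $c$. Since $m_h(Y_0) > 0$, so does almost every path in $E^\infty$, and
Proposition~\ref{prp:colour} proves the claim.

Now let $d > 1$ be a prime power, and take $j$ so large that $d \mid N_j$ and $x \in J_j$. The
exponents coming from $G_j$ are congruent to $1$ modulo $d$, and have total probability
$1/(1 + R_j(x))$. Those coming from $H_j$ are congruent to $1 + M_j$, and have total probability
$R_j(x)/(1 + R_j(x))$. By~\eqref{eq:Mj}, the $j$th term in~\eqref{eq:BC} is $0$ if $d_j \nmid d$,
and is
\[
\frac{\min(1,R_j(x))}{1 + R_j(x)}
\]
if $d_j \mid d$. Since $0 < R_j(x) \le 2$, this quantity lies between $R_j(x)/6$ and $R_j(x)$. So
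$d \mid \Pp(h)$ if and only if $\sum_{j\,:\,d_j \mid d}g_j(x) < \infty$. By~\eqref{eq:gj}, this
holds if and only if $x \in S_{d'}$ for every divisor $d' > 1$ of $d$, that is, if and only if
$x \in S_d$. Thus $\Pp(h_\beta) = \dd(\beta)$, which completes the proof of~(\ref{it:r3}).

\smallskip
It remains to prove simplicity. Let $E$ be as in~(\ref{it:r3}), and take $\mu,\nu \in E^{<n}$.
Since $E$ is strongly connected with period $1$, there exists $\lambda \in s(\mu)E^*r(\nu)$ with
$|\lambda\nu| \in n\ZZ$. Then $[\mu\lambda\nu]_n = \mu$, so $E(n)$ has a path with source $\nu$
and range $\mu$. Thus $E(n)$ is infinite and strongly connected. It is therefore cofinal and each
of its cycles has an entry, so $C^*(E(n))$ is simple \cite[Theorem~4.14]{Rae}. Hence so is the
direct limit $C^*(E,\omega)$.
\end{proof}

We conclude that, for infinite graphs, simplicity does not force uniqueness of KMS states.

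\begin{cor}
Let $\beta_0 > 0$, and let $S \subseteq [\beta_0,\infty)$ be an $F_\sigma$. There is a strongly
connected row-finite graph $E$ such that, for every $\omega$, the algebra $C^*(E,\omega)$ is
simple and its KMS$_\beta$ simplex is
\begin{enumerate}
\item empty for $\beta < \beta_0$;
\item affinely homeomorphic to $\Mm_1^+(\ZZ_\omega)$ for $\beta \in S$; and
\item a single point for all other $\beta$.
\end{enumerate}
\end{cor}
\begin{proof}
Apply Theorem~\ref{thm:realise} with $\dd(\beta) = \prod_p p^\infty$ for $\beta \in S$, and
$\dd(\beta) = 1$ otherwise.
\end{proof}

\end{document}
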